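\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Sharp Cartan theorems on coverings]{Sharp Cartan theorems for algebras of holomorphic functions on coverings of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

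\begin{abstract}
Brudnyi and Kinzebulatov proved Cartan theorems A and B on the fibrewise compactification of a covering of a Stein manifold, for sheaves having local free resolutions of every length. We show that one local resolution of length $\min\{n,3\}$ suffices, where $n$ is the dimension of the manifold. This rests on an Oka-type theorem: a resolution of length three can always be continued to a finite one. We determine the least sufficient length for every covering and every algebra, as well as the degrees in which finitely presented sheaves can have cohomology. In particular, Theorems A and B hold for all finitely presented sheaves exactly when $n\le 3$ in the case of Bohr's almost periodic functions, and exactly when $n\le 2$ in the case of fibrewise bounded functions on an infinite covering. We also prove Theorems A and B for algebras that are not self-adjoint.
\end{abstract}

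\maketitle

\section{Introduction}

For a sheaf of modules $\cA$ on a ringed space $Y$ consider the following statements:

\smallskip
(A) Global sections of $\cA$ generate each of its stalks.

(B) $H^i(Y,\cA)=0$ for all $i\ge1$.
\smallskip

On a Stein manifold both are true as soon as $\cA$ is locally finitely presented. Indeed, by Oka's coherence theorem a finite presentation can be continued to a free resolution, and then Cartan's theorems apply.

For holomorphic functions subject to conditions at infinity Oka's theorem is in general false, and the resolution has to be postulated. This is done in Leiterer's theory of Banach coherent sheaves \cite{Lt} and in the theory of cohesive sheaves of Lempert and Patyi \cite{LP}. More recent versions of Cartan's theorems \cite{TV,CS} also use either coherence of the structure sheaf or finiteness of all syzygies. We ask how much of the resolution is really needed for the following algebras, introduced by Brudnyi and Kinzebulatov \cite{BK1}.

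\begin{definition}
Let $p:X\to X_0$ be a regular covering of connected complex manifolds with deck group $G$. Let $\fa\subset\ell_\infty(G)$ be a closed unital subalgebra invariant under right translations. The algebra $\OO_\fa(X)$ of \emph{holomorphic $\fa$-functions} consists of those $f\in\OO(X)$ which are bounded over compact subsets of $X_0$ and for which all functions $g\mapsto f(g\cdot x)$, $x\in X$, lie in $\fa$.
\end{definition}

The principal cases are $\fa=\ell_\infty(G)$ and the algebra $\fa=AP(\mathbb Z^n)$ of almost periodic functions. The latter yields Bohr's holomorphic almost periodic functions on tube domains \cite{BK2}.

For $X_0$ Stein and $\fa$ self-adjoint, the main theorems of \cite{BK1} establish (A) and (B) on the fibrewise compactification $c_\fa X$ for sheaves that have, on a fixed neighbourhood of each point, free resolutions of \emph{all} lengths. Some local steps in \cite{BK1} need only length $4\dim X_0$, but the global theorems use the full hypothesis, and so does the sequel \cite{BK2}. We know of no later weakening of it.

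In this paper we replace that hypothesis by the optimal one. We also settle whether the classical hypothesis of finite presentation suffices. The answer depends only on $\dim X_0$, on whether $\dim\fa<\infty$, and on whether $G$ acts minimally on the fibre of $c_\fa X$.

\section{Main results}\label{main}

We recall the construction of \cite{BK1}. Let $K=\hat G_\fa$ be the closure of the image of $G$ in the maximal ideal space of $\fa$. It is a compact Hausdorff space, finite if and only if $\dim\fa<\infty$. The countable group $G$ acts on $K$ from the right, and the image of $G$ is a dense orbit. The action is called \emph{minimal} if all orbits are dense.

Let $\bar p:Y=c_\fa X\to X_0$ be the bundle with fibre $K$ associated with $p$. Over a simply connected open set $U_0$ we identify $Y$ with $U_0\times K$. The sets $U_0\times\{\omega\}$ are called \emph{plaques}. They fit together into \emph{leaves}, which are connected coverings of $X_0$, one for each orbit. The structure sheaf $\OO$ consists of continuous functions holomorphic on plaques. (In \cite{BK1} holomorphy is required on a dense set of plaques, which is equivalent.) If $\fa$ is self-adjoint, then $\OO(Y)\cong\OO_\fa(X)$. Throughout, $n=\dim X_0\ge1$.

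\begin{definition}
A sheaf $\cA$ of modules over a sheaf of rings $\cR$ is \emph{$N$-resolvable} if near each point there is an exact sequence
\[
\cR^{m_N}\xrightarrow{\varphi_{N-1}}\cdots\xrightarrow{\varphi_2}\cR^{m_2}\xrightarrow{\varphi_1}\cR^{m_1}\to\cA\to0,\qquad m_i\ge0 .
\]
Every sheaf of modules is regarded as $0$-resolvable.
\end{definition}

Thus $1$-resolvable means \emph{finitely generated} and $2$-resolvable means \emph{finitely presented}, both in the local sense. Following \cite{BK1}, we call an $\OO$-module \emph{coherent} if such sequences exist for all $N$ on neighbourhoods independent of $N$.

\begin{theorem}[Oka-type theorem]\label{oka}
A $3$-resolvable $\OO$-module $\cA$ has near each point of $Y$ a finite free resolution
\[
0\to\OO^{m_r}\to\cdots\to\OO^{m_1}\to\cA\to0,\qquad r=\max\{n,2\}+2 .
\]
In particular, $\cA$ is coherent.
\end{theorem}

From now on $X_0$ is a Stein manifold.

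\begin{theorem}[Cartan A and B]\label{cartan}
Statements {\rm(A)} and {\rm(B)} hold for every $\min\{n,3\}$-resolvable $\OO$-module on $Y$.
\end{theorem}

The next theorem describes what happens for shorter resolutions. Put
\[
e:=\begin{cases}
0&\text{if }\dim\fa<\infty,\\
n-3&\text{if }\dim\fa=\infty\text{ and the action on $K$ is minimal},\\
n-2&\text{if the action on $K$ is not minimal}.
\end{cases}
\]

\begin{theorem}\label{sharp}
Let $i\ge1$.

{\rm(1)} A finitely presented sheaf $\cA$ on $Y$ with $H^i(Y,\cA)\ne0$ exists if and only if $i\le e$. Statement {\rm(A)} holds for all finitely presented sheaves if and only if $e\le0$.

{\rm(2)} A finitely generated sheaf $\cA$ on $Y$ with $H^i(Y,\cA)\neq0$ exists if and only if $i\le n-1$. Statement {\rm(A)} holds for all finitely generated sheaves if and only if $n=1$.
\end{theorem}

Together these theorems give a complete answer.

\begin{corollary}\label{table}
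The least $N\ge1$ such that {\rm(A)} holds for all $N$-resolvable sheaves on $Y$ equals the least such $N$ for {\rm(B)}, and is as follows:
\[
\begin{array}{l|cccc}
&n=1&n=2&n=3&n\ge4\\\hline
\dim\fa<\infty&1&2&2&2\\
\dim\fa=\infty,\ \text{minimal action}&1&2&2&3\\
\text{non-minimal action}&1&2&3&3
\end{array}
\]
\end{corollary}

The ringed space $Y$ depends only on the $C^*$-algebra $\mathfrak c\cong C(K)$ generated by $\fa$. So the above results hold for every $\fa$, but they concern $\OO_\fa(X)$ only when $\fa$ is self-adjoint. To treat the general case, let $\OO_\fa$ be the sheaf on $X_0$ whose sections over $U_0$ are the holomorphic $\fa$-functions on $p^{-1}(U_0)$. It is the sheaf of holomorphic sections of a flat bundle of Banach algebras with fibre $\fa$. We have $\Gamma(X_0,\OO_\fa)=\OO_\fa(X)$ and $\bar p_*\OO=\OO_{\mathfrak c}$.

\begin{theorem}\label{general}
Let $\fa$ be arbitrary and let $\cA$ be an $N$-resolvable $\OO_\fa$-module on $X_0$. Then $H^i(X_0,\cA)=0$ for $i>\max\{0,n-N\}$. If $N\ge n$, then $\cA$ also satisfies {\rm(A)}.
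\end{theorem}

The proof of Theorem \ref{oka} combines the usual factorization $v=|v|^{1/2}\cdot v/|v|^{1/2}$ of continuous functions with the perturbation argument from Douady's work on flatness and privilege \cite{D}. For Theorem \ref{general} we use the bumping method of Andreotti and Grauert \cite{AG}. Under our hypothesis the sheaves of relations need not be acyclic, even locally, so generators cannot be compared as in \cite{BK1,LP}. What remains true is that their first cohomology classes extend to larger sets. This is enough to glue generators, at the price of adding new ones. No topology on the sections of $\cA$ is used.

\begin{remark}
By Theorem \ref{sharp} and Lemma \ref{direct} below, the bound $N\ge n$ in Theorem \ref{general} is optimal for $n\le3$. For $n\geq4$ we do not know whether it can be lowered when $\fa$ is not self-adjoint.
\end{remark}

\section{Examples}

\begin{example}
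Let $G$ be infinite, and let $\fa$ be $\ell_\infty(G)$ or the algebra of functions having a limit at infinity. Then $G$ is a proper open invariant subset of $K$, so the action is not minimal. For $n\ge3$ both (A) and (B) fail for some finitely presented sheaves. In particular, $3$ cannot be replaced by $2$ in Theorem \ref{oka}.
\end{example}

\begin{example}
For Bohr's algebra on a convex tube domain in $\mathbb C^n$, the fibre $K$ is the Bohr compactification of $\mathbb Z^n$. The orbits are the cosets of a dense subgroup, so the action is minimal. Hence the classical form of Cartan's theorems, for all finitely presented sheaves, is valid exactly for $n\le3$.
\end{example}

\begin{example}
Let $\fa$ be self-adjoint and let $f_1,\dots,f_m\in\OO_\fa(X)$. Suppose that their sheaf of relations $\cK$ on $Y$ is finitely generated. Then $\OO/(f_1,\dots,f_m)$ is $3$-resolvable. By Theorem \ref{oka} and Lemma \ref{schanuel}, $\cK$ is $N$-resolvable for all $N$, so $H^1(Y,\cK)=0$. Thus a function that belongs to the ideal $(f_1,\dots,f_m)$ locally on $Y$ belongs to it in $\OO_\fa(X)$. No higher syzygies have to be examined.
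\end{example}

\section{Proofs: preliminaries}

\subsection{Known results}
A compact subset of a Stein manifold $M$ is called \emph{convex} if it is $\OO(M)$-convex. Such a set is a \emph{Stein compact}, i.e., it has a basis of Stein neighbourhoods. Sections and cohomology over a compact set are the direct limits of those over its neighbourhoods. We use the following facts.

\smallskip
(K1) \cite{Bu,Lt} The sheaf of sections of a holomorphic Banach vector bundle on a Stein manifold has no cohomology in positive degrees. A section over a convex compact set can be approximated uniformly on this set by global sections.

\smallskip
(K2) \cite[Thms.~5.1.6, 5.2.10]{H} The sets $\{\rho\le t\}$, where $\rho$ is a smooth strictly plurisubharmonic exhaustion function, are convex. Each neighbourhood of a convex compact set $C$ contains such a set containing $C$.

\smallskip
(K3) \cite{M}, see also \cite{An}. On a complex manifold $M$ of dimension $q$, the sheaf of smooth functions is flat over $\OO_M$. Hence every $\OO_M$-module $\cF$ has the soft resolution $(\cF\otimes_{\OO_M}\mathcal E^{0,\bullet},\bar\partial)$, which ends in degree $q$. Here $\mathcal E^{0,j}$ is the sheaf of smooth $(0,j)$-forms.

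\smallskip
(K4) \cite[\S7]{D} For a compact polycylinder $P\subset\mathbb C^n$ let $B(P)$ be the Banach algebra of continuous functions on $P$ holomorphic in its interior. Suppose that a finite free resolution of a coherent analytic sheaf is given near $x\in\mathbb C^n$. Then $x$ has arbitrarily small polycylinder neighbourhoods $P$, called \emph{privileged}, for which the induced complex of spaces $B(P)^m$ is exact in positive degrees and all its kernels and images are closed complemented subspaces.

\subsection{Resolutions and direct images}

\begin{lemma}[Schanuel]\label{schanuel}
If $\alpha:\cR^a\to\cA$ and $\beta:\cR^b\to\cA$ are epimorphisms, then locally $\Ker\alpha\oplus\cR^b\cong\Ker\beta\oplus\cR^a$. If $\cA$ is $N$-resolvable, then $\Ker\alpha$ is $(N-1)$-resolvable.
\end{lemma}

\begin{proof}
Both sums are locally isomorphic to the fibre product of $\alpha$ and $\beta$. Taking $\beta$ from a resolution of $\cA$, we see that $\Ker\alpha\oplus\cR^b$ has a local free resolution $\cF_{N-1}\to\dots\to\cF_1$. Lift the inclusion of $\cR^b$ locally to $\cF_1$. Then $\dots\to\cF_3\to\cF_2\oplus\cR^b\to\cF_1$ resolves $\Ker\alpha$.
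\end{proof}

\begin{lemma}\label{direct}
Let $\cA$ be an $\OO$-module on $Y$.

{\rm(1)} The functor $\bar p_*$ is exact on $\OO$-modules, and $H^i(Y,\cA)=H^i(X_0,\bar p_*\cA)$. The same is true for any flat bundle with fibre $K$ over a complex manifold.

{\rm(2)} If $\cA$ is $N$-resolvable, then each $x\in X_0$ has a neighbourhood $U_0$ such that $\cA$ has a free resolution of length $N$ over $U_0\times K$. Hence $\bar p_*\cA$ is $N$-resolvable over $\OO_{\mathfrak c}$.

{\rm(3)} If $\bar p_*\cA$ satisfies {\rm(A)}, then so does $\cA$.
\end{lemma}

\begin{proof}
Continuous functions of $\omega\in K$ alone are sections of $\OO$ over $U_0\times K$.

(1) The restriction of $\cA$ to a fibre is a module over the sheaf of continuous functions on $K$, hence is soft. Since $\bar p$ is proper, the higher direct images of $\cA$ vanish.

(2) Cover $\{x\}\times K$ by finitely many open sets $U_0\times L_j$ on which $\cA$ has finitely many generators $s_{jl}$. Let $\{\rho_j\}$ be a partition of unity subordinate to $\{L_j\}$. The sections $\rho_js_{jl}$ generate $\cA$ over $U_0\times K$. Their sheaf of relations is $(N-1)$-resolvable by Lemma \ref{schanuel}, and we use induction on $N$.

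(3) Multiplying by a cut-off function of $\omega$, we extend any germ of $\cA$ at $(x,\omega)$ to a germ of $\bar p_*\cA$ at $x$.
\end{proof}

\subsection{A local cohomological condition}
In the rest of the paper $\cR=\OO_\fa$. When dealing with direct images from $Y$ we take $\cR=\OO_{\mathfrak c}$.

\begin{definition}
Let $d\ge1$. A sheaf $\cF$ on an open subset of $X_0$ satisfies $(V_d)$ if each point has a neighbourhood $U$ such that, for all Stein compacts $B'\subset B\subset U$,
\[
H^i(B,\cF)=0\ \text{ for }i>d,\qquad H^d(B,\cF)\to H^d(B',\cF)\ \text{ is onto}.
\]
\end{definition}

Clearly $(V_d)$ implies $(V_{d+1})$, and $(V_d)$ passes to finite direct sums and to direct summands. By (K1), $\cR$ satisfies $(V_1)$.

\begin{lemma}\label{shift}
{\rm(1)} If $0\to\cF'\to\cR^m\to\cF\to0$ is exact and $\cF'$ satisfies $(V_d)$, then $\cF$ satisfies $(V_{\max\{1,d-1\}})$.

{\rm(2)} An $N$-resolvable $\cR$-module satisfies $(V_{\max\{1,n-N\}})$.
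\end{lemma}

\begin{proof}
(1) By (K1) there are natural isomorphisms $H^i(B,\cF)\cong H^{i+1}(B,\cF')$ for $i\ge1$.

(2) Let $N=0$. By (K3), $H^i(B,\cF)=0$ for $i>n$, and $H^n(B,\cF)$ is a quotient of the space of sections over $B$ of a soft sheaf. This gives $(V_n)$. The general case follows from (1) by induction.
\end{proof}

\section{Proof of Theorem \ref{oka}}

The statement is local, so we work near a point $y_0=(x_0,\omega_0)$ of $\mathbb C^n\times K$. For a matrix $\varphi$ of sections of $\OO$ put $\varphi^\omega:=\varphi(\cdot,\omega)$. Consider a complex
\begin{equation}\label{cx}
\OO^a\xrightarrow{\ \psi\ }\OO^b\xrightarrow{\ \varphi\ }\OO^c
\end{equation}
defined near $y_0$. We call it \emph{plaque-exact} at $(x,\omega)$ if $\Ker\varphi^\omega=\Imag\psi^\omega$ in $\OO_{\mathbb C^n,x}^b$. We need two lemmas, which are proved below.

\begin{lemma}\label{lift}
If \eqref{cx} is exact at $y_0$, then every germ of $\Ker\psi^{\omega_0}$ at $x_0$ is the restriction of a germ of $\Ker\psi$ at $y_0$.
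\end{lemma}

\begin{lemma}\label{open}
If \eqref{cx} is plaque-exact at $y_0$, then it is exact in a neighbourhood of $y_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{oka}]
Suppose that $j\ge2$ and that $\varphi_1,\dots,\varphi_j$ form a resolution of $\cA$ near $y_0$. For $j=2$ this is the hypothesis. The ring $\OO_{\mathbb C^n,x_0}$ is Noetherian, so the stalk of $\Ker\varphi_j^{\omega_0}$ at $x_0$ has finitely many generators. By Lemma \ref{lift}, applied to the pair $\varphi_j,\varphi_{j-1}$, they lift to germs of $\Ker\varphi_j$. Let these be the columns of $\varphi_{j+1}$. The pair $\varphi_{j+1},\varphi_j$ is plaque-exact at $y_0$, hence exact near $y_0$ by Lemma \ref{open}. So the resolution has been prolonged.

By construction, $\varphi_2^{\omega_0},\varphi_3^{\omega_0},\dots$ form a free resolution of $\Coker\varphi_2^{\omega_0}$ at $x_0$. By Hilbert's syzygy theorem, $\Ker\varphi_j^{\omega_0}$ is free for $j=\max\{n,2\}$. At this step we take a basis as the system of generators. Then $\varphi_{j+1}^{\omega_0}$ is injective, and Lemma \ref{open} with $a=0$ shows that $\varphi_{j+1}$ is injective near $y_0$.
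\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Let $\psi^{\omega_0}u=0$, and regard $u$ as a function independent of $\omega$. Then $v:=\psi u$ satisfies $\varphi v=0$ and $v(\cdot,\omega_0)=0$. Take a small closed polydisk $\bar\Delta$ centred at $x_0$ and put
\[
r(\omega):=\max_{z\in\bar\Delta}|v(z,\omega)|^{1/2}.
\]
This function is continuous near $\omega_0$, and $r(\omega_0)=0$. Set $v':=v/r$ where $r>0$ and $v':=0$ where $r=0$. Since $|v'|\le r$, the function $v'$ is continuous, so it is a germ of $\OO^b$ at $y_0$. Moreover, $v=rv'$ and $\varphi v'=0$. By exactness, $v'=\psi u'$ for some germ $u'$. Then $u-ru'$ is the required germ.
\end{proof}

\begin{proof}[Proof of Lemma \ref{open}]
By the theorems of Oka and Hilbert, $\varphi^{\omega_0}$ and $\psi^{\omega_0}$ are the first two maps of a finite free resolution of $\Coker\varphi^{\omega_0}$ near $x_0$. Let $P$ be a small privileged neighbourhood of $x_0$. By (K4) there are bounded linear maps $S:B(P)^c\to B(P)^b$ and $S':B(P)^b\to B(P)^a$ such that $S\varphi^{\omega_0}+\psi^{\omega_0}S'=I$.

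The operator $T(\omega):=S\varphi^\omega+\psi^\omega S'$ is norm continuous in $\omega$, so $\|T(\omega)-I\|<1$ on an open neighbourhood $L$ of $\omega_0$. On the kernel of $\varphi^\omega$ in $B(P)^b$ it coincides with $\psi^\omega S'$, and hence maps this closed subspace into itself. By the Neumann series, so does $T(\omega)^{-1}$. Therefore
\begin{equation}\label{solve}
v=\psi^\omega S'T(\omega)^{-1}v\qquad\text{if }\ v\in B(P)^b,\ \ \varphi^\omega v=0,\ \ \omega\in L .
\end{equation}
Given a germ $v$ of $\Ker\varphi$ at $y_0$, choose $P$ and $L$ so small that $v$ is defined near $P\times L$. Then $u(\cdot,\omega):=S'T(\omega)^{-1}v(\cdot,\omega)$ is continuous in $\omega$, and $\psi u=v$. Thus plaque-exactness at a point implies exactness at that point.

Now fix $P$ and $L$, and let $\omega\in L$. Apply the classical Theorem A to $\Ker\varphi^\omega$ on a polydisk containing $P$. It shows that the stalks of this sheaf over the interior of $P$ are generated by elements of $B(P)^b$ annihilated by $\varphi^\omega$. By \eqref{solve}, the complex is plaque-exact, and hence exact, at all points of $\operatorname{int}P\times L$.
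\end{proof}

\section{Proofs of Theorems \ref{cartan} and \ref{general}}

Call an $\cR$-module $\cA$ \emph{admissible} if near each point there is an epimorphism $\cR^m\to\cA$ whose kernel satisfies $(V_1)$. By Lemma \ref{schanuel}, the kernel of every local epimorphism $\cR^m\to\cA$ then satisfies $(V_1)$. We will use the following two results.

\begin{proposition}\label{van}
Let $M\subset X_0$ be a Stein open set and let $\cF$ be a sheaf on $M$ satisfying $(V_d)$. Then $H^i(M,\cF)=0$ for $i>d$, and $H^d(M,\cF)\to H^d(C,\cF)$ is onto for every convex compact set $C\subset M$.
\end{proposition}

\begin{proposition}\label{adm}
Admissible sheaves on $X_0$ satisfy {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
For $N<n$ apply Lemma \ref{shift}(2) and Proposition \ref{van}. For $N\ge n$ the kernel of a local epimorphism $\cR^m\to\cA$ is $(n-1)$-resolvable, so it satisfies $(V_1)$. Hence Proposition \ref{adm} applies.
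\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
The sheaf $\cA$ is $n$-resolvable: for $n\le3$ this is the hypothesis, and for $n>3$ it follows from Theorem \ref{oka}. Now apply Lemma \ref{direct} and Theorem \ref{general} to $\bar p_*\cA$.
\end{proof}

\subsection{Proof of Proposition \ref{van}}
Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function on $M$, and put $C_t:=\{\rho\le t\}$.

\begin{lemma}\label{bump}
Let $a<b$, let $D\subset\{\rho<a\}$ be a convex compact set (possibly empty), and let $\mathcal U$ be an open cover of $M$. There are convex compact sets $C_a=A_0\subset\dots\subset A_l=C_b$ and $B_0,\dots,B_{l-1}$ such that, for each $j$:

{\rm(1)} $A_{j+1}=A_j\cup B_j$, and $B_j$ lies in a member of $\mathcal U$;

{\rm(2)} $B_j\cap D=\varnothing$, and $D\cup(A_j\cap B_j)$ is convex.
\end{lemma}

\begin{proof}
For $x\notin D$ there is $f\in\OO(M)$ with $f(x)=3$ and $|f|<1$ on $D$. Choose a convex compact neighbourhood $V$ of $x$, contained in a member of $\mathcal U$, on which $|f-3|<1$. Then $D\cup C$ is convex for every convex compact $C\subset V$. This is the elementary case of Kallin's lemma: one uses polynomials in $f$ that are close to $1$ on one of the two disks and to $0$ on the other.

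Cover $\{a\le\rho\le b\}$ by the interiors of finitely many such sets $V_1,\dots,V_r$. Take smooth functions $\chi_i\ge0$ supported in $V_i$, with $\sum\chi_i\le1$ on $M$ and $\sum\chi_i=1$ on $\{a\le\rho\le b\}$. Let $\varepsilon=(b-a)/k$, where the integer $k$ is so large that all functions $\rho_i:=\rho-\varepsilon(\chi_1+\dots+\chi_i)$ are strictly plurisubharmonic. For $a\le t\le b-\varepsilon$ the sets $\{\rho_i\le t\}$, $0\le i\le r$, are convex by (K2) and increase from $C_t$ to $C_{t+\varepsilon}$. Moreover,
\[
\{\rho_i\le t\}=\{\rho_{i-1}\le t\}\cup\bigl(\{\rho_i\le t\}\cap V_i\bigr).
\]
It remains to concatenate these chains for $t=a,a+\varepsilon,\dots,b-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{van}]
Apply the lemma with $D=\varnothing$ and with the cover given by $(V_d)$. The maps $H^i(B_j,\cF)\to H^i(A_j\cap B_j,\cF)$ are onto for $i\ge d$, and $H^i(B_j,\cF)=0$ for $i>d$. By the Mayer--Vietoris sequence, $H^i(A_{j+1},\cF)\to H^i(A_j,\cF)$ is onto for $i=d$ and injective for $i>d$.

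Since $C_a=\varnothing$ for $a<\min\rho$, we get $H^i(C_b,\cF)=0$ for all $b$ and all $i>d$. Also, all maps $H^d(C_b,\cF)\to H^d(C_a,\cF)$ are onto. The exact sequence
\[
0\to{\varprojlim_\nu}^1H^{i-1}(C_\nu,\cF)\to H^i(M,\cF)\to\varprojlim_\nu H^i(C_\nu,\cF)\to0
\]
now gives the assertion for $C=C_0$. A class on an arbitrary convex compact set $C$ extends to a neighbourhood of $C$. By (K2) we can choose $\rho$ so that $C_0$ contains $C$ and lies in this neighbourhood.
\end{proof}

\subsection{Gluing of generators}
Let $\cA$ be admissible. We write finite systems of sections as columns. For such a system $s$ over a compact set $C$, let $\langle s\rangle_C$ be the $\Gamma(C,\cR)$-submodule of $\Gamma(C,\cA)$ that it spans. We say that $s$ \emph{generates on $C$} if it generates the stalks at all points of $C$, and hence on a neighbourhood of $C$. Note that $\langle s\rangle_C$ may still be smaller than $\Gamma(C,\cA)$.

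\begin{lemma}\label{ext}
If $C\subset A$ are convex compact subsets of $X_0$ and $s$ generates on $A$, then
\[
\Gamma(C,\cA)=\Gamma(A,\cA)|_C+\langle s\rangle_C .
\]
\end{lemma}

\begin{proof}
On a Stein neighbourhood $U$ of $A$ the system $s$ gives an exact sequence $0\to\cK\to\cR^m\to\cA\to0$, where $\cK$ satisfies $(V_1)$. The maps $\Gamma(U,\cA)\to H^1(U,\cK)\to H^1(C,\cK)$ are onto, by (K1) and Proposition \ref{van}. So for $f\in\Gamma(C,\cA)$ there is $f'\in\Gamma(U,\cA)$ with the same image in $H^1(C,\cK)$. Then $f-f'\in\langle s\rangle_C$.
\end{proof}

\begin{lemma}\label{glue}
Let $A$, $B$, $A\cup B$ and $D\subset A$ be convex compact sets such that $B\cap D=\varnothing$ and $D\cup(A\cap B)$ is convex. Suppose that $s$ generates on $A$ and $t$ generates on $B$. Then there is a system $u$ generating on $A\cup B$ such that $\langle s\rangle_A\subset\langle u\rangle_A$ and $\langle u\rangle_D=\langle s\rangle_D$.
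\end{lemma}

\begin{proof}
Put $C=A\cap B$. Apply Lemma \ref{ext} to $C\cup D\subset A$ and to the sections equal to the entries of $t$ near $C$ and to zero near $D$. We obtain a system $s'$ over $A$ and a matrix $P$ such that $t=s'+Ps$ near $C$ and the entries of $s'$ lie in $\langle s\rangle_D$. Applying Lemma \ref{ext} to $C\subset B$, we obtain a system $t'$ over $B$ and a matrix $Q$ with $s=t'+Qt$ near $C$. Hence, near $C$,
\[
\begin{pmatrix}t'\\t\end{pmatrix}=\gamma\begin{pmatrix}s\\s'\end{pmatrix},\qquad
\gamma:=\begin{pmatrix}I&-Q\\0&I\end{pmatrix}\begin{pmatrix}I&0\\P&I\end{pmatrix}.
\]
Choose neighbourhoods of $A$ and $B$ such that this identity holds on their intersection. Glue the free $\cR$-modules on them, with bases $\mathbf e$ and $\mathbf f$, by the relation $\mathbf f=\gamma\mathbf e$. We get a locally free $\cR$-module $\mathcal P$ on a Stein neighbourhood $W$ of $A\cup B$, and an epimorphism $\mathcal P\to\cA$ sending $\mathbf e$ to $(s,s')$ and $\mathbf f$ to $(t',t)$.

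The sheaf $\mathcal P$ is the sheaf of sections of a holomorphic Banach vector bundle. By (K1) we can approximate $\mathbf e$ on $A$, and $\mathbf f$ on $B$, by sections over $W$. Sufficiently close approximations are again bases near $A$ and near $B$, respectively. Let $u$ consist of the images in $\cA$ of all these approximations. Then $u$ generates on $A\cup B$, and $\langle u\rangle_A=\langle s,s'\rangle_A$. Both assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{adm}}
By Lemma \ref{shift}(1) and Proposition \ref{van}, $H^i(X_0,\cA)=0$ for $i\ge2$. To treat $H^1$ and (A) together, consider an arbitrary extension of $\cR$-modules
\[
0\to\cA\to\cB\xrightarrow{\ \pi\ }\cR\to0 .
\]
It splits locally, so $\cB$ is admissible. Fix $x\in X_0$, and take an exhaustion $C_\nu=\{\rho\le\nu\}$ of $X_0$ as above with $x\in\operatorname{int}C_0$.

By Lemmas \ref{bump} and \ref{glue}, starting from the empty set, every admissible sheaf has a system generating on $C_1$. Let $s^1$ be any such system for $\cB$. The same lemmas with $D=C_{\nu-1}$ give, inductively, systems $s^\nu$ generating $\cB$ on $C_\nu$, and matrices $S_\nu$, $T_\nu$ over $\cR$, such that
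\begin{equation}\label{ST}
s^\nu=S_\nu s^{\nu+1}\ \text{ near }C_\nu,\qquad s^{\nu+1}=T_\nu s^\nu\ \text{ near }C_{\nu-1}.
\end{equation}
On a Stein neighbourhood of $C_\nu$ the map $v\mapsto v\,\pi(s^\nu)$ is a locally split epimorphism from a free sheaf onto $\cR$. Its kernel is the sheaf of sections of a holomorphic Banach vector bundle. So by (K1) there is a row $w_\nu$ over $C_\nu$ with $w_\nu\pi(s^\nu)=1$.

\smallskip
\emph{Claim.} Let $v_1$ be a row over $C_1$ with $v_1\pi(s^1)=1$, and let $\varepsilon>0$. There is $b\in\Gamma(X_0,\cB)$ such that $\pi(b)=1$ and $b=(v_1+\delta)s^1$ on $\operatorname{int}C_0$, where $\delta$ is a row over $\cR$ with $\sup\|\delta\|\le\varepsilon$.
\smallskip

Suppose that a row $v_\nu$ over $C_\nu$ with $v_\nu\pi(s^\nu)=1$ has been constructed. Approximate $v_\nu S_\nu$ on $C_\nu$ by a global row $v'$, and set
\[
v_{\nu+1}:=v'+\bigl(1-v'\pi(s^{\nu+1})\bigr)w_{\nu+1}.
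\]
Then $v_{\nu+1}\pi(s^{\nu+1})=1$. Since $v_\nu S_\nu\pi(s^{\nu+1})=1$ near $C_\nu$, the row $\delta_\nu:=v_{\nu+1}-v_\nu S_\nu$ satisfies $\delta_\nu\pi(s^{\nu+1})=0$ and can be made arbitrarily small on $C_\nu$. We make it so small that
\[
\|\delta_\nu T_\nu T_{\nu-1}\cdots T_\mu\|<2^{-\nu}\varepsilon\quad\text{on }C_{\mu-1},\qquad 1\le\mu\le\nu .
\]
On $\operatorname{int}C_{\mu-1}$ define
\[
b^\mu:=\Bigl(v_\mu+\sum_{\nu\ge\mu}\delta_\nu T_\nu\cdots T_\mu\Bigr)s^\mu .
\]
The series is a uniformly convergent series of rows over $\cR$, so $b^\mu$ is a section of $\cB$. By \eqref{ST}, $v_{\mu+1}s^{\mu+1}=(v_\mu+\delta_\mu T_\mu)s^\mu$ near $C_{\mu-1}$, and hence $b^{\mu+1}=b^\mu$ on $\operatorname{int}C_{\mu-1}$. Each term of the series annihilates $\pi(s^\mu)$, so $\pi(b^\mu)=1$. This proves the claim.

Taking $v_1=w_1$, we see that every extension of $\cR$ by $\cA$ splits. Thus $H^1(X_0,\cA)=0$.

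Finally, let $a=(a_1,\dots,a_m)$ generate $\cA$ on $C_1$. Take $\cB=\cA\oplus\cR$ and the system $s^1$ consisting of $(a_1,0),\dots,(a_m,0),(0,1)$. Apply the claim to the rows $v_1$ representing the sections $(a_k,1)$. We obtain a system of global sections of $\cA$ that equals $(I+E)a$ near $x$, with $E$ as small as we wish. It generates the stalk at $x$. \qed

\section{Proof of Theorem \ref{sharp}}

A \emph{zero set} in $K$ is the set of zeros of a continuous function. We need the following three results, which are proved in the subsections below.

\begin{proposition}\label{minimal}
Suppose that the action is minimal and $n\ge2$. Let $\cA$ be a finitely presented sheaf on $Y$, and let $\varphi:\OO^b\to\OO^a$ be its presentation over $U_0\times K$, where $U_0$ is a coordinate ball. Then $\bar p_*\Ker\varphi$ satisfies $(V_{n-1})$.
\end{proposition}

\begin{lemma}\label{tau}
Let a countable group $H$ act on a locally compact, $\sigma$-compact Hausdorff space $K'$. Let $Y'$ be a bundle with fibre $K'$ over a Stein manifold $Z$, given by a locally constant $H$-valued cocycle. There exist a proper continuous function $\tau_0:K'\to[0,\infty)$ and a continuous function $\tau$ on $Y'$, holomorphic on plaques, with the following property. In each trivialization, $\tau(z,\omega)-\tau_0(\omega)$ is bounded on $C\times K'$ for every compact set $C$.
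\end{lemma}

\begin{proposition}\label{counter}
Let $Z\to X_0$ be a proper holomorphic immersion of a connected Stein manifold of dimension $q$. Suppose that the pullback $Y_Z$ of $Y$ is given by a locally constant cocycle with values in a subgroup $H\subset G$.

{\rm(1)} Suppose that $q\ge3$ and that $K$ contains an $H$-invariant zero set $F$ which is not open. Then there are a finitely presented sheaf $\cA$ on $Y$, a class $\xi\in H^{q-2}(Y,\cA)$ and a point $y_0\in Y$ such that
\begin{equation}\label{ann}
h\in\OO(Y),\quad h\xi=0\quad\Longrightarrow\quad h(y_0)=0 .
\end{equation}

{\rm(2)} If $q\ge2$, then \eqref{ann} holds for some finitely generated sheaf $\cA$, some $\xi\in H^{q-1}(Y,\cA)$ and some $y_0\in Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Positive assertions.} If $\dim\fa<\infty$, then $Y$ is a finite covering of $X_0$, and (1) is classical. In (2), and in the non-minimal case of (1), they follow from Theorem \ref{general} and Lemma \ref{direct}. The same applies to the minimal case with $n\le2$.

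Let the action be minimal and $n\ge3$. Take a presentation $\varphi$ as in Proposition \ref{minimal}; it exists by Lemma \ref{direct}(2). By that proposition and Lemma \ref{shift}(1), the sheaf $\bar p_*\Imag\varphi$ satisfies $(V_{n-2})$. If $n=3$, then $\bar p_*\cA$ is admissible, and Proposition \ref{adm} applies. If $n\ge4$, then $\bar p_*\cA$ satisfies $(V_{n-3})$, and Proposition \ref{van} applies.

\smallskip
\emph{Counterexamples.} Property \eqref{ann} implies $\xi\ne0$. If $\xi$ has degree one, it defines an extension $0\to\cA\to\cB\to\OO\to0$. Locally $\cB\cong\cA\oplus\OO$, so $\cB$ is finitely presented (or generated) whenever $\cA$ is. The image $h$ of a global section of $\cB$ satisfies $h\xi=0$, and so vanishes at $y_0$. Hence (A) fails for $\cB$.

It therefore suffices to check the hypotheses of Proposition \ref{counter} for the relevant values of $q$. A connected Stein manifold has connected closed submanifolds of all smaller dimensions: take components of regular level sets of holomorphic functions, repeatedly. This proves (2).

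Suppose that the action is not minimal. Choose a continuous function $f\ge0$ on $K$, $f\not\equiv0$, that vanishes on a nonempty closed invariant set. Write $G=\{g_1,g_2,\dots\}$, and let $F$ be the zero set of $\sum_k2^{-k}f(\omega g_k)$. It is invariant, nonempty and different from $K$. It is not open, for otherwise it would contain the dense orbit. So Proposition \ref{counter}(1) applies to submanifolds of $X_0$ of dimensions $3\le q\le n$.

Now suppose only that $\dim\fa=\infty$, so that $K$ and $G$ are infinite. Apply Lemma \ref{tau} to the covering $X\to X_0$ itself, with $K'=G$. The function $\tau\in\OO(X)$ tends to infinity along the fibres, uniformly over compact subsets of $X_0$. Hence a nonempty regular level set $Z'\subset X$ of $\tau$ is a hypersurface on which $p$ is a proper immersion. In particular, $Z'$ is Stein. The pullback of the covering to $Z'$ has a section, so it is trivial, and we may take $H=\{1\}$.

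The infinite space $K$ contains a sequence of disjoint nonempty open sets. Let $f_k\ge0$ be continuous functions supported in them, with $\max f_k=1$. The zero set $F$ of $\sum_k2^{-k}f_k$ is not open, since this function takes arbitrarily small positive values. So Proposition \ref{counter}(1) applies to submanifolds of $Z'$ of dimensions $3\le q\le n-1$.
\end{proof}

\subsection{Proof of Proposition \ref{minimal}}
Let $k(\omega)$ be the maximal rank of $\varphi^\omega$ on $U_0$. The number $a-k(\omega)$ is the generic rank of the coherent analytic sheaf induced by $\cA$ on the leaf through $U_0\times\{\omega\}$. Leaves are connected, so $k(\omega)$ is constant on orbits. The set where $k(\omega)$ is largest is open, invariant and nonempty. By minimality it is all of $K$. Write $k(\omega)\equiv k$ and $\cK:=\Ker\varphi$.

Fix $x\in U_0$ and $\omega_0\in K$. After permuting rows and columns we have
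\[
\varphi=\begin{pmatrix}P&Q\\ *&*\end{pmatrix},\qquad h:=\det P,\qquad h(\cdot,\omega_0)\not\equiv0,
\]
where $P$ is a $k\times k$ block ($h=1$ if $k=0$). Choose linear coordinates $(z',z_n)$ centred at $x$, a polydisk $\Delta=\Delta'\times\Delta''\Subset U_0$ centred at $x$, and a compact neighbourhood $L$ of $\omega_0$, such that $h$ has no zeros on $\bar\Delta'\times\partial\Delta''\times L$. Then $h$ is not a zero divisor in the stalks of $\OO$ over $\Delta\times L$.

All minors of $\varphi$ of order $k+1$ vanish. Therefore $\theta(v):=(-\operatorname{adj}(P)Qv,\,hv)$ defines a map $\OO^{b-k}\to\cK$, which is injective over $\Delta\times L$. For $(u,v)\in\cK$ we have $h\cdot(u,v)=\theta(v)$. So $\mathcal Q:=\Coker\theta$ is supported in $\{h=0\}$.

The projection of $\Sigma:=\{h=0\}\cap(\Delta\times L)$ to $\Delta'\times K$ is proper and has finite fibres. Thus an $\OO$-module supported in $\Sigma$ has the same cohomology as its direct image on $\Delta'\times K$. By Lemma \ref{direct}(1) and (K3), this cohomology vanishes in degrees $\ge n$. Let $B'\subset B\subset\Delta$ be Stein compacts. Apply the last statement to the restrictions of $\mathcal Q$ to $B\times L$ and to $(B\setminus B')\times L$, extended by zero. We obtain
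\begin{equation}\label{Q}
\begin{gathered}
H^i(B\times L,\mathcal Q)=0\quad\text{for }i\ge n,\\
H^{n-1}(B\times L,\mathcal Q)\to H^{n-1}(B'\times L,\mathcal Q)\quad\text{is onto}.
\end{gathered}
\end{equation}

Next, $H^i(B\times L,\OO)=0$ for $i\ge1$, and likewise for $B'$. Indeed, a class extends to $B\times L'$ for some neighbourhood $L'$ of $L$. After multiplication by a cut-off function of $\omega$ it extends to $B\times K$, where it vanishes by (K1). Hence \eqref{Q} holds with $\cK$ in place of $\mathcal Q$.

Cover $K$ by the interiors of finitely many such sets $L_j$, and take a subordinate partition of unity $\{\rho_j\}$. Let $\cK_j$ be the restriction of $\cK$ to $U_0\times L_j$, extended by zero. The restriction map $\cK\to\bigoplus_j\cK_j$ has the left inverse $(u_j)\mapsto\sum\rho_ju_j$. So $\bar p_*\cK$ is a direct summand of $\bigoplus_j\bar p_*\cK_j$, and \eqref{Q} gives $(V_{n-1})$ at $x$. \qed

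\subsection{Proof of Lemma \ref{tau}}
Functions of this kind on coverings were used by Brudnyi \cite{Br}. Enumerate $H$ as $g_1,g_2,\dots$. Choose compact sets $L_m$ exhausting $K'$ such that $L_m$ and $L_mg_i^{\pm1}$, $i\le m$, lie in the interior of $L_{m+1}$. Let $\chi_m:K'\to[0,1]$ be continuous, equal to $0$ on $L_m$ and to $1$ outside $L_{m+1}$. Put $\tau_0:=\sum_m\chi_m$; the sum is locally finite.

Let $m(\omega):=\min\{m:\omega\in L_m\}$. Then $|\tau_0(\omega)-m(\omega)|\le2$ and $|m(\omega g_i)-m(\omega)|\le i+1$. So $\tau_0$ is proper, and $\tau_0(\omega g)-\tau_0(\omega)$ is bounded on $K'$ for each $g\in H$.

Regard $\tau_0$ as a function in each trivialization of $Y'$. The differences of these functions form a holomorphic $1$-cocycle with values in the flat Banach bundle whose fibre is the space of bounded continuous functions on $K'$. By (K1) it is a coboundary. Subtracting the corresponding cochain from the local functions $\tau_0$, we obtain $\tau$. \qed

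\subsection{Proof of Proposition \ref{counter}}
Over a small open subset of $X_0$, the manifold $Z$ is a finite disjoint union of closed submanifolds. Over a submanifold $\{z_{q+1}=\dots=z_n=0\}$ the structure sheaf of $Y_Z$ is $\OO/(z_{q+1},\dots,z_n)$. Thus the direct image under the finite map $Y_Z\to Y$ preserves finite generation and finite presentation, as well as cohomology. So we may assume that $Z=X_0$ and $Y_Z=Y$.

Choose $x_0\in Z$ and $\zeta_1,\dots,\zeta_q\in\OO(Z)$ vanishing at $x_0$ that are coordinates on a simply connected neighbourhood $U_0$ of $x_0$. Put
\[
\|\zeta\|:=\max_l\max\{|\operatorname{Re}\zeta_l|,|\operatorname{Im}\zeta_l|\}.
\]
After rescaling, the image of $U_0$ contains the closed cube $\{\|\zeta\|\le2\}$. All cubes below are regarded as subsets of $U_0$. Let $\chi\ge0$, $\chi\not\equiv0$, be a smooth radial function of $\zeta$ supported in the Euclidean ball of radius $1/2$.

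\smallskip
(1) Apply Lemma \ref{tau} to $K':=K\setminus F$ and to the corresponding open subbundle $Y'\subset Y$. Since $\tau_0$ is proper, $\tau_0(\omega)\to\infty$ as $\omega$ approaches $F$. Since $F$ is not open, there is a point $\omega_0\in F$ in the closure of $K'$. Put $y_0:=(x_0,\omega_0)$.

Let $\ell_1,\dots,\ell_{4q}$ be the functions $\pm\zeta_l$, $\pm i\zeta_l$, so that $\min_j\operatorname{Re}\ell_j=-\|\zeta\|$. Define
\[
f_j:=e^{-\tau^2+\tau\ell_j}\ \text{ on }Y',\qquad f_j:=0\ \text{ on }Y\setminus Y' .
\]
Locally over $Z$ we have $|f_j|\le e^{-\tau_0^2+C\tau_0+C}$, so $f_j\in\OO(Y)$. Let
\[
\varphi:\OO^{4q}\to\OO^{4q-1},\qquad \varphi(u):=(f_1u_1-f_ju_j)_{2\le j\le4q},
\]
and put $\cK:=\Ker\varphi$, $\cA:=\Coker\varphi$. The sheaf $\OO$ is acyclic by (K1) and Lemma \ref{direct}(1). As $q\ge3$, we get isomorphisms of $\OO(Y)$-modules
\[
H^{q-2}(Y,\cA)\cong H^{q-1}(Y,\Imag\varphi)\cong H^q(Z,\bar p_*\cK).
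\]

For $\omega\in K'$ define a homomorphism $\lambda_\omega:\bar p_*\cK|_{U_0}\to\OO_{U_0}$ by
\[
\lambda_\omega(u):=(e^{\tau\ell_j}u_j)(\cdot,\omega).
\]
The right-hand side does not depend on $j$, since $\varphi(u)=0$. The functions $u_j$ and $\tau-\tau_0$ are bounded over compact subsets of the base. Taking the minimum over $j$, we find that for each local section $u$, locally on its domain,
\begin{equation}\label{est}
|\lambda_\omega(u)|\le Ce^{-\tau_0(\omega)\|\zeta\|},\qquad C\text{ independent of }\omega\in K' .
\end{equation}

Over $\{\|\zeta\|<1\}$ set $u^0_j:=e^{-\tau_0-\tau\ell_j}$ for $\omega\in K'$ and $u_j^0:=0$ for $\omega\in F$. Since $|u_j^0|\le Ce^{-\tau_0(1-\|\zeta\|)}$, these functions are continuous. They form a section $u^0$ of $\bar p_*\cK$, and $\lambda_\omega(u^0)=e^{-\tau_0(\omega)}$. The form
\[
\alpha:=u^0\otimes\chi\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_q,
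\]
extended by zero, is a global section of $\bar p_*\cK\otimes\mathcal E^{0,q}$. It has top degree, so by (K3) it defines a class $\xi\in H^q(Z,\bar p_*\cK)$.

Suppose that $h\xi=0$. Then $h\alpha=\bar\partial\beta$ for a section $\beta$ of $\bar p_*\cK\otimes\mathcal E^{0,q-1}$. Applying $\lambda_\omega\otimes\mathrm{id}$, we obtain smooth forms $\beta_\omega$ on $U_0$ with
\[
\bar\partial\beta_\omega=h(\cdot,\omega)\,e^{-\tau_0(\omega)}\chi\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_q .
\]
Locally $\beta$ is a finite sum of tensor products of sections of $\bar p_*\cK$ with smooth forms. So \eqref{est} gives $|\beta_\omega|\le Ce^{-2\tau_0(\omega)}$ on the compact set $\{\|\zeta\|=2\}$. Multiply the last equation by $d\zeta_1\wedge\dots\wedge d\zeta_q$ and integrate over $\{\|\zeta\|\le2\}$. Stokes' theorem and the mean value property yield
\[
|h(x_0,\omega)|\,e^{-\tau_0(\omega)}\le C'e^{-2\tau_0(\omega)},\qquad\omega\in K' .
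\]
Letting $\omega\to\omega_0$, we get $h(y_0)=0$.

\smallskip
(2) Let $\cK\subset\OO$ be the restriction of $\OO$ to $\{\|\zeta\|<1\}\times K$, extended by zero, and let $\cA:=\OO/\cK$. Then $H^{q-1}(Y,\cA)\cong H^q(Z,\bar p_*\cK)$. Define $\alpha$ and $\xi$ as above with $u^0=1$, and let $\lambda_\omega$ be the restriction to the plaque $U_0\times\{\omega\}$. If $h\alpha=\bar\partial\beta$, then $\beta_\omega=0$ on $\{\|\zeta\|=2\}$. Stokes' theorem now gives $h(x_0,\omega)=0$ for all $\omega\in K$. \qed

\begin{thebibliography}{BK2}

\bibitem[An]{An} M.~Andersson, \emph{The flatness of the $\mathcal O$-module of smooth functions and integral representation}, Ann. Fac. Sci. Toulouse Math. \textbf{32} (2023), 1--14.

\bibitem[AG]{AG} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

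\bibitem[Br]{Br} A.~Brudnyi, \emph{Holomorphic functions of slow growth on coverings of pseudoconvex domains in Stein manifolds}, Compos. Math. \textbf{142} (2006), 1018--1038.

\bibitem[BK1]{BK1} A.~Brudnyi and D.~Kinzebulatov, \emph{Towards Oka-Cartan theory for algebras of holomorphic functions on coverings of Stein manifolds I}, arXiv:1110.5947.

\bibitem[BK2]{BK2} A.~Brudnyi and D.~Kinzebulatov, \emph{Towards Oka-Cartan theory for algebras of holomorphic functions on coverings of Stein manifolds II}, arXiv:1207.0221.

\bibitem[Bu]{Bu} L.~Bungart, \emph{On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology \textbf{7} (1968), 55--68.

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem[D]{D} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), no.~1, 1--95.

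\bibitem[H]{H} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Lt]{Lt} J.~Leiterer, \emph{Banach coherent analytic Fr\'echet sheaves}, Math. Nachr. \textbf{85} (1978), 91--109.

\bibitem[LP]{LP} L.~Lempert and I.~Patyi, \emph{Analytic sheaves in Banach spaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 453--486.

\bibitem[M]{M} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem[TV]{TV} J.~Taskinen and K.~Vilonen, \emph{Cartan theorems for Stein manifolds over a discrete valuation base}, arXiv:1609.03658.

\end{thebibliography}

\end{document}
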